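# The consistency threshold of the integrated classification likelihood in latent block models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The numbers of row and column groups of a latent block model are usually chosen by maximizing the integrated classification likelihood (ICL). Keribin, Brault, Celeux and Govaert conjectured that this choice is consistent. We prove the conjecture for binary data and study how far it extends. Consider an $n\times m$ matrix with $m\le n$, and let $C$ be the Chernoff information per column between the two closest row groups. To first order, classifying all rows correctly requires $Cm\ge\log n$. We show that ICL always remains consistent some way below this point, and that it overestimates the numbers of groups once $Cm$ falls below $\frac12\log n$. Under an explicit condition, met for instance when all connection probabilities lie in $[1/8,7/8]$, the value $\frac12\log n$ is the sharp threshold.

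*Keywords:* co-clustering; integrated classification likelihood; latent block model; model selection; phase transition

## 1. Introduction

Co-clustering summarizes a large table by grouping its rows and its columns at the same time. The latent block model (LBM) of Govaert and Nadif [12] is the standard probabilistic framework for this task. Rows and columns carry independent hidden labels, and the law of an entry depends only on the labels of its row and its column. To use the model, one has to choose its *order*, that is, the two numbers of groups.

The likelihood of an LBM cannot be computed, so the order is most often chosen with the integrated classification likelihood. ICL was introduced for mixtures in [2], adapted to random graphs in [10] and developed for LBMs in [14, 20]. In ordinary mixtures it does not estimate the number of components consistently, because it penalizes overlap between them [1]. LBMs behave differently. Mariadassou and Matias [15] proved that the posterior distribution of the labels concentrates on the true partition when $\log n=o(m)$, where $n\ge m$ are the dimensions of the matrix. This led Keribin, Brault, Celeux and Govaert [14] to conjecture that ICL behaves asymptotically like BIC in LBMs, and is consistent. The difficulty is that concentration holds at the true order only, whereas a selection criterion must also be controlled at larger orders.

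We prove the conjecture for binary LBMs (Theorem 1 and Corollary 1), and find that exact classification is not what decides the matter. With the Chernoff information $C$ defined in Section 2.3, even an oracle misclassifies about $ne^{-Cm}$ rows. For a large class of parameters, ICL is consistent when this number is polynomially smaller than $\sqrt n$, and inconsistent when it is polynomially larger (Theorem 2 and Corollary 2). In contrast with its usual behaviour in mixtures, ICL then selects too many groups.

Our starting point is the key idea of [15], which builds on [5]. A configuration with $r_1$ wrong rows and $r_2$ wrong columns changes the mean of a number of entries of order $mr_1+nr_2$. This margin survives small perturbations of the parameter, and so turns approximate agreement between configurations into exact agreement. We apply the idea to configurations of *different* orders, which suffices when $\log n=o(m)$. When $m$ is of order $\log n$, the same reasoning still fixes the column labels, but no longer the row labels. We then show that the only competitive large models are close to those obtained by splitting row groups according to their entries in a few columns. Such a split has a negligible cost. It gains about $ne^{-2Cm}$ by exploiting the bias of classification likelihood estimates, a bias known in mixtures since [4].

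The closest earlier result on LBMs is that of Brault, Keribin and Mariadassou [3]. They compare the observed and complete likelihoods when the order is known and $\log n=o(m)$. A spectral goodness-of-fit test for the order is given in [19]. We know of no earlier consistency theorem for ICL or BIC in LBMs, nor of any threshold for them. More is known for stochastic block models, where the matrix is square and carries a single partition. Consistent criteria were obtained there with penalties of order $n\log n$ [18] and $n$ [13], and by adding a logarithmic penalty to the integrated likelihood [7]; see also the recent preprints [6, 21].

We also borrow three general devices: a change of measure towards the prior mixture [7, 11], fractional moments of likelihood ratios [17], and prior mass bounds for overfitted mixtures [8, 16]. Throughout, the data are binary and the candidate orders are bounded by an arbitrary constant. For some strongly separated parameters our two theorems leave a gap, and we do not determine the threshold there. Section 5.2 shows that it can then differ from $\frac12\log n$.

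Section 2 sets up the model and compares configurations of different orders. Section 3 defines the criteria and proves consistency. Section 4 evaluates the constants in examples, and Section 5 proves inconsistency for matrices with few columns. All lemmas are proved in the Appendix.

## 2. Model and notation

### 2.1. Model and assumptions

We write $[k]=\{1,\dots,k\}$ and observe $X\in\{0,1\}^{n\times m}$. A parameter of order $\mathbf k=(k_1,k_2)$ is a triple $\theta=(\alpha,\beta,\pi)$, where $\alpha$ and $\beta$ are probability vectors on $[k_1]$ and $[k_2]$, and $\pi\in[0,1]^{k_1\times k_2}$. A *configuration* is a pair $(z,w)\in[k_1]^n\times[k_2]^m$, with group sizes $N_c(z)$ and $N_d(w)$. The set of configurations with no empty group is $\mathcal U_{\mathbf k}$. The complete likelihood is
$$
p_\theta(X,z,w)=\prod_i\alpha_{z_i}\prod_j\beta_{w_j}\prod_{i,j}\pi_{z_iw_j}^{X_{ij}}(1-\pi_{z_iw_j})^{1-X_{ij}}.
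$$
The triple $(X,Z,W)$ is drawn from $p_{\theta^\star}$, where $\theta^\star$ is fixed and has order $\mathbf k^\star=(Q,L)$. The next two assumptions are always in force.

**Assumption 1.** The proportions $\alpha_q^\star$ and $\beta_l^\star$ are positive. The matrix $\pi^\star$ has entries in $(0,1)$, distinct rows and distinct columns.

**Assumption 2.** We have $m=m_n\le n$ and $m\to\infty$. The candidate orders form the set $[K]^2$, where $K\ge\max(Q,L)$ is fixed.

Implied constants may depend on $\theta^\star$, $K$, the prior and any quantity declared fixed. "With high probability" means with probability tending to one. We write $\mathrm{KL}(x,y)$ for the Kullback–Leibler divergence between Bernoulli laws, and $\|\cdot\|_1$ for the sum of the absolute values of a matrix or function.

### 2.2. Refined configurations

Given $(z,w,\pi)$ of order in $[K]^2$, put $M_{ij}=\pi_{z_iw_j}$ and $M_{ij}^\star=\pi^\star_{Z_iW_j}$. Let $\|M\|_\square=\max_{I,J}|\sum_{I\times J}M_{ij}|$. Let $s(c)$ be a most frequent value of $Z_i$ among the rows with $z_i=c$, and define $t(d)$ likewise for columns. Set
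$$
r_1=|\{i:s(z_i)\ne Z_i\}|,\qquad r_2=|\{j:t(w_j)\ne W_j\}|.
$$
We call $(Z,W)$ *balanced* if each of its groups has at least half its expected size. The next lemma adapts Lemma 2 of [15] to an arbitrary order and an arbitrary $\pi$.

**Lemma 1 (Bound on the number of errors).** *If $(Z,W)$ is balanced, then $mr_1+nr_2=O(\|M-M^\star\|_1)$. Moreover $\|M-M^\star\|_1\le K^4\|M-M^\star\|_\square$.*

**Definition 1.** The matrix $X$ is *$\eta$-fitted* by $(z,w,\pi)$ if $\|X-M\|_\square\le\eta nm$ and, for all $i,j,c,d$,
$$
\Big|\sum_{j':w_{j'}=d}(X-M)_{ij'}\Big|\le\eta m,\qquad
\Big|\sum_{i':z_{i'}=c}(X-M)_{i'j}\Big|\le\eta n .
$$

If $X$ is drawn given $(z,w,\pi)$, Hoeffding's inequality bounds the probabilities that these three requirements fail by
$$
2^{n+m+1}e^{-2\eta^2nm},\qquad 2Kne^{-2\eta^2m},\qquad 2Kme^{-2\eta^2n}. \tag{1}
$$

**Lemma 2 (Exact refinement).** *There is $\eta_0>0$ with the following property. If $\eta\le\eta_0$, $(Z,W)$ is balanced, and $X$ is $\eta$-fitted both by $(Z,W,\pi^\star)$ and by $(z,w,\pi)$, then $Z=s(z)$ and $W=t(w)$.*

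### 2.3. Separation of the row groups

We call $W$ *regular* if $|N_l(W)/m-\beta_l^\star|\le m^{-1/4}$ for all $l$. This holds with high probability. Whenever we condition on $W$, we take it regular, and our estimates are uniform over regular $W$. For $x\in\{0,1\}^m$, put
$$
f_q(x)=\alpha_q^\star\prod_j(\pi^\star_{qW_j})^{x_j}(1-\pi^\star_{qW_j})^{1-x_j},\qquad
f=\sum_qf_q,\qquad F=\max_qf_q,\qquad R=\frac fF .
$$
Given $W$, the rows $X_i$ are independent with law $f$. Note that $1\le R\le Q$.

For $q\ne q'$ and $u\in[0,1]$, let $A_l=(\pi^\star_{ql})^u(\pi^\star_{q'l})^{1-u}$ and $B_l=(1-\pi^\star_{ql})^u(1-\pi^\star_{q'l})^{1-u}$. With sums restricted to the $l$ such that $\pi^\star_{ql}\ne\pi^\star_{q'l}$, define
$$
C=\min_{q\ne q'}\max_u\sum_l\beta_l^\star\log\frac1{A_l+B_l},\qquad
C'=\min_{q\ne q'}\max_u\sum_l\beta_l^\star\log\frac1{\max(A_l,B_l)} .
$$
If $Q\ge2$, then $0<C<C'$. If $Q=1$, we set $C=C'=\infty$. The constant $C$ is a Chernoff information [9] and governs the total probability of ambiguous rows. The constant $C'$ bounds the probability of any single ambiguous pattern. Since $\min(f_q,f_{q'})\le f_q^uf_{q'}^{1-u}$,
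$$
\|f-F\|_1\le\varepsilon:=\sum_{q<q'}\sum_x\min(f_q,f_{q'})(x)\le e^{-Cm+o(m)}. \tag{2}
$$

## 3. Integrated classification likelihood

### 3.1. The criteria

Fix $a,b>0$. Under the prior $\Pi_{\mathbf k}$, the vectors $\alpha$ and $\beta$ are symmetric Dirichlet with parameter $a$, the $\pi_{cd}$ are $\mathrm{Beta}(b,b)$, and all are independent. Put
$$
\bar p_{\mathbf k}(X,z,w)=\int p_\theta(X,z,w)\,d\Pi_{\mathbf k}(\theta),\qquad
\ell(z,w)=\max_\theta\log p_\theta(X,z,w),
$$
$$
\mathrm{pen}(\mathbf k)=\frac{k_1-1}2\log n+\frac{k_2-1}2\log m+\frac{k_1k_2}2\log(nm),\qquad v=e^{-\mathrm{pen}(\mathbf k^\star)} .
$$
The exact and asymptotic criteria of [14], maximized over configurations as in [20], are
$$
\mathrm{ICL}^{\rm ex}(\mathbf k)=\max_{\mathcal U_{\mathbf k}}\log\bar p_{\mathbf k}(X,z,w),\qquad
\mathrm{ICL}^{\rm as}(\mathbf k)=\max_{\mathcal U_{\mathbf k}}\ell(z,w)-\mathrm{pen}(\mathbf k).
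$$
We write ICL for either of them, and $\hat{\mathbf k}$ for a maximizer over $[K]^2$. Deleting an empty group increases both criteria, so allowing empty groups would not change $\hat{\mathbf k}$. Finally,
$$
\mathrm{BIC}(\mathbf k)=\max_\theta\log\sum_{z,w}p_\theta(X,z,w)-\mathrm{pen}(\mathbf k).
$$

**Lemma 3.** *The difference $\log\bar p_{\mathbf k}(X,z,w)-\ell(z,w)+\mathrm{pen}(\mathbf k)$ is*

*(i) $O(\log n)$, uniformly in $(X,z,w)$;*

*(ii) bounded below if $a=b=1/2$, even when some groups are empty;*

*(iii) $O(1)$ if the group proportions stay away from $0$ and the block means stay away from $0$ and $1$.*

### 3.2. Bounds on competing orders

We first treat the asymptotic setting of [15]. Let $S_{\mathbf k}=\sum_{\mathcal U_{\mathbf k}}\bar p_{\mathbf k}(X,z,w)$.

**Proposition 1.** *Suppose that $\log n=o(m)$. Then $S_{\mathbf k}/\{v\,p_{\theta^\star}(X,Z,W)\}$ is $O_P(1)$ if $\mathbf k=\mathbf k^\star$, and $o_P(1)$ otherwise.*

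*Proof.* Let $B>0$ and let $\eta\le\eta_0$ be small. Call $(X,Z,W)$ *typical* if $X$ is $\eta$-fitted by $(Z,W,\pi^\star)$ and, for all $q,l$,
$$
|N_q(Z)-n\alpha_q^\star|\le B\sqrt n,\quad
|N_l(W)-m\beta_l^\star|\le B\sqrt m,\quad
\Big|\sum_{Z_i=q,\,W_j=l}(X_{ij}-\pi^\star_{ql})\Big|\le B\sqrt{nm}. \tag{3}
$$
By (1) and Chebyshev's inequality, this fails with probability $O(B^{-2})+o(1)$. For large $n$, typical configurations are balanced.

Let $\mathcal N(X)$ be the number of configurations that form a typical triple with $X$. Lemma 2 gives $\mathcal N(X)\le Q^QL^L$. Let $\bar{\mathbb P}$ be the law of $(\theta,z,w,X)$ when $\theta\sim\Pi_{\mathbf k}$. Then
$$
\mathbb E\Big[\mathbf 1_{\rm typical}\frac{S_{\mathbf k}}{p_{\theta^\star}(X,Z,W)}\Big]
=\bar{\mathbb E}\big[\mathcal N(X)\mathbf 1\{(z,w)\in\mathcal U_{\mathbf k}\}\big]. \tag{4}
$$
By (1), the $\bar{\mathbb P}$-probability that $X$ is not $\eta$-fitted by $(z,w,\pi)$ is $o(v)$. Lemma 2 therefore bounds (4) by
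$$
o(v)+\sum_{s,t}\bar{\mathbb P}\big((z,w)\in\mathcal U_{\mathbf k},\ (X,s(z),t(w))\text{ is typical}\big),
$$
where $s:[k_1]\to[Q]$ and $t:[k_2]\to[L]$ range over surjections. The sum is empty unless $k_1\ge Q$ and $k_2\ge L$. We fix $s$ and $t$. The constants below depend on $B$ but not on $\eta$.

By Stirling's formula, a Dirichlet-multinomial law with $N$ trials and $r$ categories gives mass $O(N^{-(r-1)})$ to each count vector whose proportions stay away from zero. The group sizes of $s(z)$ and $t(w)$ have such laws. Hence the first two conditions in (3) have probability $O(n^{-(Q-1)/2}m^{-(L-1)/2})$.

Fix $(z,w)\in\mathcal U_{\mathbf k}$ satisfying these conditions. The sums $Y_{cd}$ of $X$ over its blocks are independent beta-binomial variables. Choose largest groups $c_q\in s^{-1}(q)$ and $d_l\in t^{-1}(l)$, and call the blocks $(c_q,d_l)$ principal. Their sizes are of order $nm$. Given the non-principal sums, (3) confines each $Y_{c_qd_l}$ to an interval of length $2B\sqrt{nm}$. The bound on $\|\cdot\|_\square$ keeps the corresponding block mean within $O(\eta)$ of $\pi^\star_{ql}$, hence away from $0$ and $1$. These constraints have probability $O((nm)^{-QL/2})$. Thus (4) is $O(v)$.

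If $k_1>Q$, take a group $c$ different from all the $c_q$. It is nonempty. Summing the row constraints of Definition 1 over this group confines $\sum_{d\in t^{-1}(1)}Y_{cd}$ to an interval of length $2\eta mN_c(z)$. Given the other terms of this sum, the mean of block $(c,d_1)$ must then lie in an interval of length $O(\eta)$. This mean differs from a $\mathrm{Beta}(b,b)$ variable by $O_P(m^{-1/2})$, so the constraint has probability $O(\eta^{b\wedge1})+o(1)$. It involves only non-principal blocks, and therefore multiplies the previous bound. The case $k_2>L$ is symmetric.

For $\mathbf k\ne\mathbf k^\star$, (4) is thus at most $v\{O(\eta^{b\wedge1})+o(1)\}$. We conclude by Markov's inequality, letting $n\to\infty$, then $\eta\to0$, then $B\to\infty$. ∎

We now turn to matrices in which many rows may be ambiguous.

**Assumption 3.** $\liminf_n\ m\min(2C,C')/\log n>1$.

For $\vartheta=(w,\alpha,\pi)$ of order in $[K]^2$, put
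$$
h_c(x)=\alpha_c\prod_j\pi_{cw_j}^{x_j}(1-\pi_{cw_j})^{1-x_j},\qquad
h=\sum_ch_c,\qquad H=\max_ch_c,\qquad \zeta=\|H-F\|_1+\varepsilon .
$$
A *subcube* of codimension $r$ is a subset of $\{0,1\}^m$ obtained by fixing $r$ coordinates. We write $f_q(S)=\sum_{x\in S}f_q(x)$, and similarly for other functions. The next lemma says that $H$ can be close to $F$ only if it nearly arises from cutting the true components along subcubes.

**Lemma 4 (Structure of competitors).** *There is a constant $A$ such that, if $m\zeta\le1/A$, one can find a set $\mathcal H\subset[k_1]$ and, for each $c\in\mathcal H$, a label $q(c)\in[Q]$ and a subcube $E_c$ of codimension at most $A$, with the following properties.*

*(i) For each $q$, the $E_c$ with $q(c)=q$ partition $\{0,1\}^m$.*

*(ii) $\alpha_c\le Am\zeta$ for $c\notin\mathcal H$, and $|\alpha_c-f_{q(c)}(E_c)|\le Am\zeta$ for $c\in\mathcal H$.*

*(iii) Let $c\in\mathcal H$. If $E_c$ fixes coordinate $j$, then $\pi_{cw_j}$ is within $A\zeta$ of the fixed value. Otherwise it is within $A\zeta$ of $\pi^\star_{q(c)W_j}$.*

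**Lemma 5 (Ambiguous patterns).** *Fix $\eta>0$. For every product probability measure $\mu$ on $\{0,1\}^m$ there is a set $\mathcal T$ such that, uniformly in $\mu$,*
$$
f(\mathcal T)\le e^{-C'm+o(m)}\qquad\text{and}\qquad\sum_{x\notin\mathcal T}\mu(x)(R(x)-1)\le\eta .
$$

**Proposition 2.** *Suppose that Assumption 3 holds and $m=O(\log n)$. Fix $\lambda\in(1/2,1)$. There is $\kappa_\lambda>0$ such that, for large $n$ and all $\vartheta$,*
$$
\sum_xf\,(H/F)^\lambda\le1+\frac1n-\kappa_\lambda\|H-F\|_1^2 .
$$

*Proof.* Let $\tau=1-\lambda$, $D=(\sqrt H-\sqrt F)^2$ and $\psi=f(H/F)^\lambda-\tau f-\lambda h$. The left-hand side equals $1+\sum_x\psi$. By the Cauchy–Schwarz inequality, $\sum_xD\ge\|H-F\|_1^2/4$.

The inequality between arithmetic and geometric means gives
$$
y^\lambda\le(2\lambda-1)y+2\tau\sqrt y=\tau+\lambda y-\tau(\sqrt y-1)^2 .
$$
Young's inequality gives $f(H/F)^\lambda\le Qf^\tau h^\lambda\le O(f)+\lambda h/4$. As $D\le h+f$ and $\tau\le\lambda$, we obtain two pointwise bounds:
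$$
\psi\le\lambda(RH-h)-\tau D, \tag{5}
$$
$$
\psi\le O(f)-\tfrac\tau4h-\tfrac\tau2D . \tag{6}
$$

Suppose first that $\|H-F\|_1\ge m^{-2}$. The set $\{R>1+m^{-5}\}$ has $f$-mass at most $Qm^5\varepsilon$. Using (6) on this set and (5) elsewhere, we get
$$
\sum_x\psi\le O(m^5\varepsilon)+m^{-5}-\tfrac\tau8\|H-F\|_1^2 .
$$
By (2), the last term dominates, which proves the claim in this case.

Suppose now that $\|H-F\|_1<m^{-2}$. Then $m\zeta\to0$ and Lemma 4 applies. Define
$$
\tilde f_q=\sum_{c\in\mathcal H:\,q(c)=q}h_c\mathbf 1_{E_c},\qquad
\tilde f=\sum_q\tilde f_q,\qquad \tilde F=\max_q\tilde f_q,\qquad \nu=h-\tilde f .
$$
Lemma 4 gives $\tilde f_q=(1+O(m\zeta))f_q$ at every point. Since $f-F=\min_q\sum_{q'\ne q}f_{q'}$, it follows that
$$
R\tilde F-\tilde f=(f-F)\tilde F/F-(\tilde f-\tilde F)=O(m\zeta)(f-F).
$$
Each $h_c(x)$ is either one of the $\tilde f_q(x)$ or a term of $\nu(x)$. Hence $\nu/K\le H\le\max(\tilde F,\nu)$, and
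$$
RH-h\le O(m\zeta)(f-F)+(R-1)\nu-\min(\nu,\tilde F).
$$
If $\nu\le4KF$, then $\min(\nu,\tilde F)\ge\nu/(8K)$. Otherwise $H>4F$, and $D\ge H/4\ge\nu/(4K)$. With $\eta=\tau/(8K)$, (5) therefore yields
$$
\psi\le O(m\zeta)(f-F)+(R-1)\nu-\eta\nu-\tfrac\tau2D . \tag{7}
$$

The complement of $E_c$ is a disjoint union of at most $A$ subcubes. So $\nu$ is a sum of $O(1)$ nonnegative multiples of product measures. Let $\mathcal T$ be the union of the sets that Lemma 5 assigns to them. We use (7) outside $\mathcal T$ and (6) on $\mathcal T$, noting that $\tau h/4\ge\eta\nu$. The terms in $\nu$ then have a nonpositive sum, and
$$
\sum_x\psi\le O\big(m\zeta\varepsilon+f(\mathcal T)\big)-\tfrac\tau8\|H-F\|_1^2
\le O\big(m^2\varepsilon^2+f(\mathcal T)\big)-\tfrac\tau{16}\|H-F\|_1^2 .
$$
By (2) and Assumption 3, $m^2\varepsilon^2+f(\mathcal T)=o(1/n)$. ∎

### 3.3. Consistency of the selected order

**Theorem 1.** *Under Assumptions 1 to 3, for both versions of ICL and all $a,b>0$,*
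$$
\mathrm{ICL}(\mathbf k^\star)-\max_{\mathbf k\ne\mathbf k^\star}\mathrm{ICL}(\mathbf k)\longrightarrow+\infty\quad\text{in probability.}
$$
*In particular, $\hat{\mathbf k}=\mathbf k^\star$ with high probability.*

By Chernoff's theorem, an oracle who knows $\theta^\star$ and $W$ misclassifies each row with probability $e^{-Cm+o(m)}$. For $Q\ge2$ we have $\min(2C,C')>C$. The theorem thus always covers a range in which the oracle misclassifies polynomially many rows. Assumption 3 holds automatically when $\log n=o(m)$, and in that setting we obtain the remaining parts of the conjecture of [14].

**Corollary 1.** *Suppose that $\log n=o(m)$.*

*(i) BIC is consistent, and $\mathrm{BIC}(\mathbf k^\star)-\mathrm{ICL}(\mathbf k^\star)=O_P(1)$.*

*(ii) In either ICL, replace the maximum over configurations by the value at an arbitrary estimated configuration. If the estimate at order $\mathbf k^\star$ equals $(Z,W)$ up to relabelling with high probability, the resulting criterion is consistent.*

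Under the assumptions of [15], part (ii) applies to the maximum a posteriori labels computed at a consistent parameter estimate.

*Proof of Theorem 1.* Put $\Lambda=v\prod_j\beta^\star_{W_j}\prod_iF(X_i)$, and let $Z_i^\circ$ maximize $q\mapsto f_q(X_i)$. By (2), $Z^\circ$ and $Z$ differ in $o_P(n)$ rows. Lemma 3(iii) therefore applies to $(Z^\circ,W)$ and gives $\mathrm{ICL}(\mathbf k^\star)\ge\log\Lambda-O(1)$ with high probability. It suffices to show that, for all $a,b>0$ and $\mathbf k\ne\mathbf k^\star$,
$$
\max_{\mathcal U_{\mathbf k}}\bar p_{\mathbf k}(X,z,w)=o_P(\Lambda). \tag{8}
$$
Indeed, the result for $\mathrm{ICL}^{\rm as}$ then follows from Lemma 3(ii).

Passing to subsequences, we may assume that $\log n=o(m)$ or that $m=O(\log n)$. In the first case, (8) follows from Proposition 1, because $\Lambda\ge v\,p_{\theta^\star}(X,Z,W)$.

In the second case, condition on $W$ and let $\mathcal L(\vartheta)=\prod_iH(X_i)/F(X_i)$. Let $\Pi$ be the prior law of $\vartheta=(w,\alpha,\pi)$ at order $\mathbf k$, restricted to surjective $w$. Then
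$$
\frac{\max_{\mathcal U_{\mathbf k}}\bar p_{\mathbf k}}{\Lambda}\le\frac{\int\mathcal L\,d\Pi}{v\prod_j\beta^\star_{W_j}},
\qquad
\mathbb E[\mathcal L(\vartheta)^\lambda\mid W]\le e^{1-\kappa_\lambda n\|H-F\|_1^2}, \tag{9}
$$
where the second bound comes from Proposition 2.

The supremum of $\mathcal L$ is attained when $\alpha$ and $\pi$ are the empirical frequencies of some configuration. It is therefore attained on a deterministic set of at most $K^m(n+1)^K(nm+1)^{2K^2}=n^{O(1)}$ points. A union bound with $\lambda=3/4$ gives a constant $D_*$ such that $\sup\mathcal L\le n^{D_*}$ with high probability. On this event, for every $\lambda\in(1/2,1)$,
$$
\int\mathcal L\,d\Pi\le n^{D_*(1-\lambda)}\int\mathcal L^\lambda\,d\Pi . \tag{10}
$$

Let $\mathcal V=\{\vartheta:\|H-F\|_1\le n^{-1/2}\log n\}$ and $\kappa=\min(a,b,1)/2$. We claim that
$$
\Pi(\mathcal V)\le n^{-\kappa+o(1)}\,v\prod_j\beta^\star_{W_j}. \tag{11}
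$$
On $\mathcal V$, Lemma 4 applies with $Am\zeta\le\rho$, where $\rho=n^{-1/2+o(1)}$. There are $m^{O(1)}$ choices of $\mathcal H$, $q(\cdot)$ and the $E_c$. We fix one. Let $J$ be the set of the $O(1)$ coordinates fixed by some $E_c$.

If $j,j'\notin J$ and $w_j=w_{j'}$, then Lemma 4(iii) and Assumption 1 give $W_j=W_{j'}$. Hence $W=t(w)$ outside $J$, for some surjection $t$. In particular, $\mathcal V$ is empty unless $k_1\ge|\mathcal H|\ge Q$ and $k_2\ge L$. Given $\beta$, the $t(w_j)$ are independent and identically distributed. So the admissible $w$ have prior mass at most
$$
O(1)\max_{\beta'}\prod_{j\notin J}\beta'_{W_j}=e^{o(m)}\prod_j\beta^\star_{W_j},
$$
where $\beta'$ ranges over probability vectors on $[L]$.

Fix such a $w$. Lemma 4(ii) confines $\alpha$ to a set of mass $O(\rho^{|\mathcal H|-1+a(k_1-|\mathcal H|)})$. As $w$ is surjective, each of the $|\mathcal H|k_2$ entries $\pi_{cd}$ with $c\in\mathcal H$ lies in a prescribed interval of length $2\rho$. Such an interval has mass $O(\rho^{b\wedge1})$. At least $QL$ of them are centred at entries of $\pi^\star$, and have mass $O(\rho)$. Since $k_1>Q$ or $k_2>L$, the product of these masses is $O(\rho^{Q-1+QL+2\kappa})$. As $v=n^{-(Q-1+QL)/2+o(1)}$, this proves (11).

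By (9), the conditional expectation of $\int\mathcal L^\lambda d\Pi$ is at most $e\,\Pi(\mathcal V)+e^{1-\kappa_\lambda\log^2n}$. The second term is negligible, because $v\prod_j\beta^\star_{W_j}\ge n^{-O(1)}$. Choose $\lambda$ so that $D_*(1-\lambda)<\kappa/2$. Then (9), (10), (11) and Markov's inequality give (8). ∎

*Proof of Corollary 1.* Suppose that deleting the empty groups of a configuration lowers its order from $\mathbf k$ to $\mathbf k'$. By formula (14) in the Appendix,
$$
\bar p_{\mathbf k}=O\big(n^{-a(k_1-k_1')}m^{-a(k_2-k_2')}\big)\,\bar p_{\mathbf k'} .
$$
Hence Proposition 1 remains true when $S_{\mathbf k}$ is replaced by the sum $S'_{\mathbf k}$ over all configurations.

Any value of the exact criterion at order $\mathbf k$ is at most $\log S'_{\mathbf k}$. By Lemma 3(ii), BIC and any value of the asymptotic criterion are at most $\log S'_{\mathbf k}+O(1)$, with $a=b=1/2$. At order $\mathbf k^\star$, the configuration $(Z,W)$ shows that each criterion in the statement is at least $\log\{v\,p_{\theta^\star}(X,Z,W)\}-O(1)$ with high probability. Both parts follow. ∎

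## 4. Examples of application

When $C'\ge2C$, Assumption 3 reduces to $\liminf Cm/\log n>1/2$. It is sufficient for this that, for all $q,q',l$ and $u$,
$$
\max(A_l,B_l)\le(A_l+B_l)^2 . \tag{12}
$$

*Moderate probabilities.* Suppose that all entries of $\pi^\star$ lie in $[1/8,7/8]$. Then
$$
A_lB_l\ge\tfrac7{64}>\tfrac{27}{256}=\max_{x\ge0}(x^{3/2}-x^2).
$$
Hence $A_l+B_l\ge\sqrt{A_l}$, and (12) follows by symmetry.

*Bounded odds ratios.* Suppose that, within each column of $\pi^\star$, any two odds $\omega,\omega'$ have ratio at most $10$. The probabilities themselves may be arbitrarily small. Put $\bar\omega=\omega^u\omega'^{1-u}$. Hoeffding's lemma gives $u\omega+(1-u)\omega'\le e^{(\log10)^2/8}\bar\omega\le2\bar\omega$. Therefore
$$
\frac{(A_l+B_l)^2}{B_l}=\frac{(1+\bar\omega)^2}{(1+\omega)^u(1+\omega')^{1-u}}\ge\frac{1+2\bar\omega}{1+u\omega+(1-u)\omega'}\ge1,
$$
and (12) again follows by symmetry.

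*Affiliation model.* Let $Q=L=2$, with $\pi^\star$ equal to $0.6$ on the diagonal and $0.4$ elsewhere. Then $C=-\frac12\log0.96$. Exact classification of the rows needs about $49\log n$ columns, while the threshold in Theorem 1 is about $24.5\log n$.

## 5. Matrices with few columns

### 5.1. Overestimation of the order

In this section $Q\ge2$ and $K\ge Q+\max(Q,L)$. Let $(\hat z,\hat w)$ maximize $\ell$ over $\mathcal U_{\mathbf k^\star}$. Let $\hat\theta$ consist of its group proportions and block means, and define $\hat f_q$ like $f_q$, with $\hat\theta$ in place of $\theta^\star$.

**Lemma 6.** *With high probability, $\hat k_1\ge Q$ and $\hat k_2\ge L$. After relabelling, $\hat\theta\to\theta^\star$ in probability. Moreover, with high probability, $\hat w=W$ and each $\hat z_i$ maximizes $q\mapsto\hat f_q(X_i)$.*

Let $y(x)\in[0,1]^L$ be the vector of the means of $x$ over the true column groups, and let $y_i=y(X_i)$. Write $\pi_q^\star$ for row $q$ of $\pi^\star$, and put $I_q(y)=\sum_l\beta_l^\star\mathrm{KL}(y_l,\pi^\star_{ql})$. By Stirling's formula, uniformly over attainable $y$,
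$$
\mathbb P(Z_i=q,\ y_i=y\mid W)=e^{-mI_q(y)+o(m)} . \tag{13}
$$

**Lemma 7.** *We have $\min_{q\ne q'}\min_y\max(I_q(y),I_{q'}(y))=C$. There is $\delta>0$ such that $I_{q'}(\pi_q^\star)>C+3\delta$ for all $q'\ne q$, and such that, for each $y$, at most two indices $q$ satisfy $I_q(y)\le C+3\delta$.*

For a polynomial $P$ and $\xi\in[0,1]^L$, let $\mathcal BP(\xi)$ be the expectation of $P(y(x))$ when the $x_j$ are independent Bernoulli variables with means $\xi_{W_j}$. Let $U_{l_1\dots l_r}(x)$ be the average of $x_{j_1}\cdots x_{j_r}$ over distinct columns taken from the true groups $l_1,\dots,l_r$. Its expectation is $\xi_{l_1}\cdots\xi_{l_r}$.

Since $x_j^2=x_j$, the monomial $y_{l_1}\cdots y_{l_r}$ is a convex combination of such averages of degree at most $r$, in which $U_{l_1\dots l_r}$ has weight $1-O(1/m)$. So, when $P$ has bounded degree and coefficients, $\mathcal BP$ is a polynomial whose coefficients differ from those of $P$ by $O(1/m)$.

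Let $\Gamma$ be the positive part of $\max_{\mathbf k\ne\mathbf k^\star}\max_{\mathcal U_{\mathbf k}}\ell-\ell(\hat z,\hat w)$. If $\Gamma$ is small, each estimated group must have nearly the moments of a product measure.

**Proposition 3.** *Suppose that $\hat w=W$. For every $q$ and every polynomial $P$ of degree at most $Q+1$ with bounded coefficients,*
$$
\sum_{i:\hat z_i=q}\{P(y_i)-\mathcal BP(\hat\pi_q)\}=O\big(\sqrt{n(\Gamma+\log m)}\big).
$$

*Proof.* Let $\mathcal I=\{i:\hat z_i=q\}$, and take distinct columns $j_1,\dots,j_r$ with $1\le r\le Q$. Make each of them a column group of its own. Split $\mathcal I$ according to the position of the first zero in $X_{ij_1},\dots,X_{ij_r}$, and let $\mathcal I_0$ be the part with no zero. After empty groups are deleted, the order of this configuration belongs to $[K]^2\setminus\{\mathbf k^\star\}$.

Each new row group is defined by a subcube $E$. Give it the proportion $\hat f_q(E)$, and connection probabilities $0$ or $1$ on the columns fixed by $E$. Let all other connection probabilities be inherited from $\hat\pi$. The factor of each row in the complete likelihood is then unchanged. The new column labels cost $O(\log m)$.

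Now consider the block formed by $\mathcal I_0$ and the remaining columns of true group $l$, and let $\bar x$ be its mean. By Pinsker's inequality, refitting this block gains at least $2|\mathcal I_0|(\bar x-\hat\pi_{ql})^2$. Hence
$$
|\mathcal I_0|(\bar x-\hat\pi_{ql})=O\big(\sqrt{n(\Gamma+\log m)}\big),
$$
where the left-hand side is read as zero if $\mathcal I_0$ is empty. Averaging over $j_1,\dots,j_r$ in prescribed true groups gives
$$
\sum_{i\in\mathcal I}U_{l_1\dots l_rl}(X_i)=\hat\pi_{ql}\sum_{i\in\mathcal I}U_{l_1\dots l_r}(X_i)+O\big(\sqrt{n(\Gamma+\log m)}\big).
$$
Also $\sum_{i\in\mathcal I}U_l(X_i)=|\mathcal I|\hat\pi_{ql}$. Induction on $r$ and linearity finish the proof. ∎

**Theorem 2.** *Suppose that Assumptions 1 and 2 hold, $Q\ge2$, $K\ge Q+\max(Q,L)$ and $\limsup Cm/\log n<1/2$. There is $\delta_0>0$ such that, for both versions of ICL and with high probability,*
$$
\mathrm{ICL}(\hat{\mathbf k})\ge\mathrm{ICL}(\mathbf k^\star)+n^{\delta_0},\qquad\hat k_1\ge Q,\qquad\hat k_2\ge L .
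$$

Together with Theorem 1, this gives the threshold.

**Corollary 2 (Sharp threshold).** *Let $Q\ge2$ and $K\ge Q+\max(Q,L)$, and suppose that $C'\ge2C$, as in all the examples of Section 4. Then*
$$
\mathbb P(\hat{\mathbf k}=\mathbf k^\star)\longrightarrow
\begin{cases}1&\text{if }\liminf Cm/\log n>1/2,\\ 0&\text{if }\limsup Cm/\log n<1/2.\end{cases}
$$

*Proof of Theorem 2.* We condition on $W$ and work on the event of Lemma 6. All statements below hold with high probability. Let $(q,\bar q)$ and $y^\circ$ attain the minimum in Lemma 7. We construct a polynomial that detects the rows wrongly entering or leaving group $q$, with no cancellation between the two.

For $q'\ne q$, the function $T_{q'}=m^{-1}\log(\hat f_q/\hat f_{q'})$ is affine in $y$ and converges to $I_{q'}-I_q$. The product $T=\prod_{q'\ne q}T_{q'}$ thus converges to a polynomial $T^\star$ with $T^\star(\pi_q^\star)>0$. Put
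$$
P(y)=\{|y-\pi_q^\star|^2-\Delta(y)\}\,T(y),
$$
where the affine function $\Delta$ is chosen so that $\mathcal BP$ and its gradient vanish at $\hat\pi_q$.

These are $L+1$ linear equations in $\Delta$. The linear map involved converges to the map sending $\Delta$ to the value and gradient of $\Delta T^\star$ at $\pi_q^\star$, which is invertible. The right-hand side tends to zero. So $\Delta$ exists and tends to zero. The Hessian of $\mathcal BP$ converges to $2T^\star(\pi_q^\star)\mathrm{Id}$, uniformly on the segment from $\hat\pi_q$ to $\pi_q^\star$. It follows that
$$
\mathcal BP(\hat\pi_q)=0\le\mathcal BP(\pi_q^\star).
$$
Chebyshev's inequality, applied to each monomial, now gives $\sum_{i:Z_i=q}P(y_i)\ge-O_P(\sqrt n)$. Since $P$ has degree at most $Q+1$, Proposition 3 shows that
$$
\Sigma:=\sum_i(\mathbf 1\{\hat z_i=q\}-\mathbf 1\{Z_i=q\})P(y_i)\le O\big(\sqrt{n(\Gamma+\log m)}\big)+O_P(\sqrt n).
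$$

We next bound $\Sigma$ from below. There are at most $(m+1)^L$ attainable $y$. By (13) and Markov's inequality, at most $ne^{-(C+\delta/2)m}$ rows satisfy $I_{Z_i}(y_i)\ge C+\delta$. Each of them contributes $O(1)$.

Consider any other row with $\{Z_i,\hat z_i\}=\{q,q'\}$, where $q'\ne q$. Since $I_{\hat z_i}(y_i)\le I_{Z_i}(y_i)+o(1)$, both $I_q(y_i)$ and $I_{q'}(y_i)$ are at most $C+2\delta$. By Lemma 7, $y_i$ stays away from $\pi_q^\star$, and $T_{q''}(y_i)>0$ for $q''\notin\{q,q'\}$. So $P(y_i)$ has the sign of $T_{q'}(y_i)$, which is nonnegative if $\hat z_i=q$ and nonpositive if $\hat z_i=q'$. The contribution of this row to $\Sigma$ is therefore nonnegative.

Fix $\delta'\in(0,\delta/2)$ with $\limsup2(C+\delta')m/\log n<1$. Move $y^\circ$ slightly towards $\pi_q^\star$. By convexity and Lemma 7, we obtain a point $y'\ne\pi_q^\star$ such that
$$
I_q(y')<C\le I_{\bar q}(y')<C+\delta',
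$$
and such that $I_{q''}(y')>C+3\delta$ for all other $q''$. Take attainable points $y^{(n)}\to y'$. By (13) and binomial concentration, at least $ne^{-(C+\delta')m}$ rows have $Z_i=\bar q$ and $y_i=y^{(n)}$. They all have $\hat z_i=q$, and $P(y^{(n)})$ tends to a positive constant.

Thus $\Sigma$ is at least a constant times $ne^{-(C+\delta')m}$, which exceeds $\sqrt n$ by a power of $n$. Comparing the two bounds on $\Sigma$ shows that $\Gamma$ is at least a positive power of $n$. By Lemma 3(i), ICL differs from the maximum of $\ell$ by $O(\log n)$, and the first claim follows. The other two are in Lemma 6. ∎

### 5.2. Strongly separated groups

Corollary 2 is false without some condition on $\pi^\star$. Take $Q=L=3$, $K\ge6$ and uniform proportions. Let $\pi^\star_{ql}=1-\gamma$ if $q=l$ and $\pi^\star_{ql}=\gamma$ otherwise, where $\gamma<1/16$. Then
$$
C=-\tfrac13\log\{4\gamma(1-\gamma)\},\qquad C'':=-\tfrac13\log\{\gamma(1-\gamma)^2\}<2C .
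$$

**Proposition 4.** *If $(\log n)/m$ converges to a point of $(C'',2C)$, then $\limsup\mathbb P(\hat{\mathbf k}=\mathbf k^\star)\le3/4$.*

*Proof.* With probability tending to $1/4$, the three sizes $N_l=N_l(W)$ have the same parity. On this event, choose $x$ with $(N_l-\min_{l'}N_{l'})/2$ ones in column group $l$. Then $f_1(x)=f_2(x)=f_3(x)$ and $f(x)=e^{-C''m+o(m)}$. The number $N$ of rows equal to $x$ is $(1+o_P(1))nf(x)$, which is at least a positive power of $n$.

By Lemmas 6 and 7, a row with $\hat z_i\ne Z_i$ has $I_{Z_i}(y_i)\ge C-o(1)$. By (13), the proportion of such rows is exponentially small in $m$. So $\hat\alpha$ and $\hat\pi$ have errors $o_P(1/m)$, and each row equal to $x$ contributes a factor $(1+o_P(1))N/(3n)$ to the complete likelihood.

Split the column groups according to $x$, at a cost $O(m)$. Put the rows equal to $x$ in a new group, with proportion $N/n$ and connection probabilities $0$ or $1$. Multiply the other row proportions by $1-N/n$. Since $(n-N)\log(1-N/n)\ge-N$, this raises $\ell$ by at least
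$$
N(\log3-1-o_P(1))-O(m).
$$
As $\log3>1$, this dominates $\log n$, and we conclude by Lemma 3(i). ∎

## Appendix: Technical proofs

*Proof of Lemma 1.* Suppose that group $c$ contains $r$ rows with $Z_i\ne s(c)$. By the choice of $s(c)$, it contains at least $r/Q$ disjoint pairs of rows with different true labels. The two rows of a pair are equal in $M$. In $M^\star$ they are at $\ell_1$-distance at least a constant times $m$, by balance and Assumption 1. Summing the triangle inequality over all pairs gives $mr_1=O(\|M-M^\star\|_1)$. Columns are treated in the same way. The last claim holds because $M-M^\star$ is constant on each part of a partition into at most $K^4$ rectangles. ∎

*Proof of Lemma 2.* We have $\|M-M^\star\|_\square\le2\eta nm$, so Lemma 1 gives $r_1=O(\eta n)$ and $r_2=O(\eta m)$. Let $z_i=z_{i'}$. The sums of rows $i$ and $i'$ over $\{j:t(w_j)=l\}$ differ by at most $2K\eta m$. Their sums over $\{j:W_j=l\}$ therefore differ by $O(\eta m)$. Hence $|\pi^\star_{Z_il}-\pi^\star_{Z_{i'}l}|=O(\eta)$ for every $l$, which forces $Z_i=Z_{i'}$ when $\eta$ is small. The argument for columns is the same. ∎

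*Proof of Lemma 3.* Consider a word of length $N\ge1$ on $r$ letters, with counts $N_1,\dots,N_r$. By Stirling's formula, its likelihood integrated against the symmetric Dirichlet law with parameter $a$ is
$$
\frac{\prod_ca(a+1)\cdots(a+N_c-1)}{ra(ra+1)\cdots(ra+N-1)}\asymp
N^{-(r-1)/2}\prod_c\Big(\frac{N_c}N\Big)^{N_c}\Big(\frac{N_c+1}N\Big)^{a-1/2}, \tag{14}
$$
uniformly in the counts. Now $\bar p_{\mathbf k}$ is the product of one such term for $z$, one for $w$, and one for each nonempty block, with $b$ in place of $a$ for the blocks. The three claims follow. ∎

*Proof of Lemma 4.* First, $\sum_x(h-H)=1-\sum_xH\le\zeta$. Fix $c$ and put $e_c=\min(h_c,|h_c-F|)$. Where $h_c=H$ we have $e_c\le|H-F|$, and elsewhere $e_c\le h-H$. Thus $\sum_xe_c\le2\zeta$.

Let $G_q$ be the set of $x$ such that $f_q$ is the strictly largest true component at $x$ and at all its neighbours in the cube. Flipping one coordinate changes each $f_q$ by a bounded factor. Outside $\bigcup_qG_q$, the two largest components therefore have a bounded ratio, so this region has $F$-mass $O(\varepsilon)$. As $h_c\le F+e_c$, it has $h_c$-mass $O(\zeta)$.

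Call $c$ *large* if $\alpha_c>A_0m\zeta$, where $A_0$ is a sufficiently large constant. For such $c$, there is $q=q(c)$ with $h_c(G_q)\ge\alpha_c/(2Q)$. Fix $j$, and write $\xi=\pi_{cw_j}$ and $\xi^\star=\pi^\star_{qW_j}$. Take an edge $\{x^0,x^1\}$ of the cube in direction $j$ that meets $G_q$, with $x^0_j=0$ and $x^1_j=1$. At its two ends, $h_c$ takes values of the form $(1-\xi)V$ and $\xi V$, while $F$ takes values $(1-\xi^\star)V'$ and $\xi^\star V'$. Since
$$
|\xi V-\xi^\star V'|+|(1-\xi)V-(1-\xi^\star)V'|\ge V|\xi-\xi^\star|,
$$
we get $e_c(x^0)+e_c(x^1)\ge V\min(\xi,1-\xi,|\xi-\xi^\star|)$. Summing over these edges gives
$$
\mathrm{dist}\big(\pi_{cw_j},\{0,1,\pi^\star_{qW_j}\}\big)\le4Q\zeta/\alpha_c . \tag{15}
$$

For each $j$, replace $\pi_{cw_j}$ by a nearest point of this set. This changes $h_c$ by at most $8Qm\zeta$ in $\ell_1$. The result has the form $h_c^\circ=\omega f_q\mathbf 1_{E_c}$, for a subcube $E_c$ and some $\omega>0$. We have $h_c^\circ(G_q)\ge\alpha_c/(4Q)$ and $\sum_x\min(h_c^\circ,|h_c^\circ-F|)\le10Qm\zeta$. On $G_q$, the summand equals $h_c^\circ\min(1,|1-1/\omega|)$. Hence
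$$
\min(1,|1-1/\omega|)\le40Q^2m\zeta/\alpha_c<1,
$$
and consequently
$$
\|h_c-f_{q(c)}\mathbf 1_{E_c}\|_1=O(m\zeta). \tag{16}
$$

Let $\chi_q$ be the sum of $\mathbf 1_{E_c}$ over the large $c$ with $q(c)=q$. Pointwise,
$$
\sum_qf_q|\chi_q-1|\le\Big|\sum_qf_q(\chi_q-1)\Big|+2K(f-F).
$$
Together with (16) and $\|h-f\|_1\le2\zeta$, this gives
$$
\|f_q(\chi_q-1)\|_1=O(m\zeta). \tag{17}
$$

It remains to discard the subcubes of high codimension. Choose $\gamma>0$ such that all entries of $\pi^\star$ lie in $[\gamma,1-\gamma]$. A subcube of codimension $r$ has $f_q$-mass between $\alpha_q^\star\gamma^r$ and $\alpha_q^\star(1-\gamma)^r$. Choose integers $0=D_0<\dots<D_{K+1}$ with $K(1-\gamma)^{D_{i+1}}\le\gamma^{KD_i}/2$. Some interval $(D_i,D_{i+1}]$ contains the codimension of no $E_c$. Let $\mathcal H$ consist of the large $c$ whose subcube has codimension at most $D_i$.

The part of $\chi_q$ that comes from $\mathcal H$ is integer-valued and depends on at most $KD_i$ coordinates. If it were not identically one, the norm in (17) would be at least $\alpha_q^\star\gamma^{KD_i}/2$. This is impossible for small $m\zeta$, which proves (i).

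By (17), the other large $c$ then satisfy $f_{q(c)}(E_c)=O(m\zeta)$, and (ii) follows from (16). Finally, $\alpha_c$ is bounded below for $c\in\mathcal H$, so (15) gives (iii). ∎

*Proof of Lemma 5.* If $Q=1$, take $\mathcal T$ empty. Otherwise put $\eta'=\eta/Q^2$, and note that $R-1\le\sum_{q<q'}\min(f_q,f_{q'})/F$. Fix a pair $q<q'$. Let $\mathcal D$ be the set where its term is at least $\eta'$. Let $J=\{j:\pi^\star_{qW_j}\ne\pi^\star_{q'W_j}\}$, and put $\sigma=\sum_{j\in J}\min\{\mu(x_j=0),\mu(x_j=1)\}$.

On $\mathcal D$ we have $|\log(f_q/f_{q'})|\le\log(1/\eta')$. This logarithm is affine in $x_J$, with coefficients bounded away from zero and infinity in absolute value. Its variance under $\mu$ is therefore of order $\sigma$. By the Berry–Esseen inequality, there is a constant $\sigma_0$ such that $\mu(\mathcal D)\le\eta'$ if $\sigma\ge\sigma_0$. In that case, let $\mathcal T_{qq'}$ be empty.

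If $\sigma<\sigma_0$, let $\mathcal T_{qq'}$ consist of the $x\in\mathcal D$ such that $x_J$ is within Hamming distance $\sigma_0/\eta'$ of a fixed mode of its law under $\mu$. Markov's inequality gives $\mu(\mathcal D\setminus\mathcal T_{qq'})\le\eta'$. Only $m^{O(1)}$ patterns $x_J$ occur in $\mathcal T_{qq'}$. On $\mathcal D$ we have $f\le(Q/\eta')f_q^uf_{q'}^{1-u}$. Summing over the coordinates outside $J$, each pattern contributes at most $(Q/\eta')\prod_{j\in J}\max(A_{W_j},B_{W_j})$ to $f(\mathcal T_{qq'})$. For the best $u$, this is at most $e^{-C'm+o(m)}$.

Let $\mathcal T$ be the union of the $\mathcal T_{qq'}$. Outside $\mathcal T$, each pair contributes at most $2\eta'$ to the sum in the statement. ∎

*Proof of Lemma 6.* By (1), $\|X-M^\star\|_\square=o_P(nm)$. For a configuration $(z,w)$, let $\hat M$ and $M$ be obtained by averaging $X$ and $M^\star$ over its blocks. Then $\|\hat M-M\|_1\le K^2\|X-M^\star\|_\square$. Put $\varphi(x)=x\log x+(1-x)\log(1-x)$. By uniform continuity of $\varphi$, uniformly in $(z,w)$,
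$$
\ell(z,w)=\sum_{i,j}\varphi(\hat M_{ij})+O(n)=\sum_{i,j}\varphi(M_{ij})+o_P(nm).
$$
Since $\varphi''\ge4$, it follows that
$$
\ell(Z,W)-\ell(z,w)\ge2\sum_{i,j}(M_{ij}-M^\star_{ij})^2-o_P(nm).
$$
By Lemma 1, a configuration with $\ell(z,w)\ge\ell(Z,W)-O(\log n)$ therefore has $r_1=o_P(n)$ and $r_2=o_P(m)$. Its maps $s$ and $t$ are surjective with high probability. By Lemma 3(i), this applies to the configuration selected by ICL, which proves the first claim.

It also applies to $(\hat z,\hat w)$, for which $s$ and $t$ are permutations. After relabelling, its blocks differ from the true ones in $o_P(nm)$ entries, so $\hat\theta\to\theta^\star$. Its groups are large, so changing one label keeps it in $\mathcal U_{\mathbf k^\star}$ and cannot increase $p_{\hat\theta}$. This proves the claim about $\hat z_i$.

Finally, by the third bound in (1), giving column $j$ the label $W_j$ instead of $l$ increases $\log p_{\hat\theta}$ by
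$$
n\sum_q\alpha_q^\star\mathrm{KL}(\pi^\star_{qW_j},\pi^\star_{ql})+o_P(n),
$$
uniformly in $j$. With high probability this is positive for all $l\ne W_j$, so $\hat w=W$. ∎

*Proof of Lemma 7.* Fix $q\ne q'$. The function $uI_q+(1-u)I_{q'}$ has the unique minimizer $y(u)$ given by $y_l(u)=A_l/(A_l+B_l)$. Its minimum is $-\sum_l\beta_l^\star\log(A_l+B_l)$. As $y(1)=\pi_q^\star$ and $y(0)=\pi_{q'}^\star$, there is $u^\circ\in(0,1)$ with $I_q(y(u^\circ))=I_{q'}(y(u^\circ))$. Then $y(u^\circ)$ is the unique minimizer of $\max(I_q,I_{q'})$, and the minimum equals $\max_u\{-\sum_l\beta_l^\star\log(A_l+B_l)\}$. This proves the first claim. It also gives $I_{q'}(\pi_q^\star)>C$, since $y(u^\circ)\ne\pi_q^\star$.

The vector of logits of $y(u^\circ)$ lies in the open segment between those of $\pi_q^\star$ and $\pi_{q'}^\star$. If three indices satisfied $I_q(y)\le C$ at one point $y$, that point would be the minimizer for all three pairs. But no point lies in all three open segments joining three distinct points. Compactness of $[0,1]^L$ now provides $\delta$. ∎

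## References

[1] Baudry, J.-P. (2015). Estimation and model selection for model-based clustering with the conditional classification likelihood. *Electron. J. Stat.* **9** 1041–1077.

[2] Biernacki, C., Celeux, G. and Govaert, G. (2000). Assessing a mixture model for clustering with the integrated completed likelihood. *IEEE Trans. Pattern Anal. Mach. Intell.* **22** 719–725.

[3] Brault, V., Keribin, C. and Mariadassou, M. (2020). Consistency and asymptotic normality of latent block model estimators. *Electron. J. Stat.* **14** 1234–1268.

[4] Bryant, P. and Williamson, J.A. (1978). Asymptotic behaviour of classification maximum likelihood estimates. *Biometrika* **65** 273–281.

[5] Celisse, A., Daudin, J.-J. and Pierre, L. (2012). Consistency of maximum-likelihood and variational estimators in the stochastic block model. *Electron. J. Stat.* **6** 1847–1899.

[6] Cerqueira, A. and Baptistão, F. (2026). Normalized likelihood criteria for model selection in the stochastic block model. arXiv:2604.10205.

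[7] Cerqueira, A. and Leonardi, F. (2020). Estimation of the number of communities in the stochastic block model. *IEEE Trans. Inform. Theory* **66** 6403–6412.

[8] Chambaz, A. and Rousseau, J. (2008). Bounds for Bayesian order identification with application to mixtures. *Ann. Statist.* **36** 938–962.

[9] Chernoff, H. (1952). A measure of asymptotic efficiency for tests of a hypothesis based on the sum of observations. *Ann. Math. Statist.* **23** 493–507.

[10] Daudin, J.-J., Picard, F. and Robin, S. (2008). A mixture model for random graphs. *Stat. Comput.* **18** 173–183.

[11] Gassiat, E. and Boucheron, S. (2003). Optimal error exponents in hidden Markov models order estimation. *IEEE Trans. Inform. Theory* **49** 964–980.

[12] Govaert, G. and Nadif, M. (2003). Clustering with block mixture models. *Pattern Recognition* **36** 463–473.

[13] Hu, J., Qin, H., Yan, T. and Zhao, Y. (2020). Corrected Bayesian information criterion for stochastic block models. *J. Amer. Statist. Assoc.* **115** 1771–1783.

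[14] Keribin, C., Brault, V., Celeux, G. and Govaert, G. (2015). Estimation and selection for the latent block model on categorical data. *Stat. Comput.* **25** 1201–1216.

[15] Mariadassou, M. and Matias, C. (2015). Convergence of the groups posterior distribution in latent or stochastic block models. *Bernoulli* **21** 537–573.

[16] Rousseau, J. and Mengersen, K. (2011). Asymptotic behaviour of the posterior distribution in overfitted mixture models. *J. R. Stat. Soc. Ser. B* **73** 689–710.

[17] Walker, S. and Hjort, N.L. (2001). On Bayesian consistency. *J. R. Stat. Soc. Ser. B* **63** 811–821.

[18] Wang, Y.X.R. and Bickel, P.J. (2017). Likelihood-based model selection for stochastic block models. *Ann. Statist.* **45** 500–528.

[19] Watanabe, C. and Suzuki, T. (2019). Goodness-of-fit test for latent block models. arXiv:1906.03886.

[20] Wyse, J., Friel, N. and Latouche, P. (2017). Inferring structure in bipartite networks using the latent blockmodel and exact ICL. *Network Science* **5** 45–69.

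[21] Sharp penalization for stochastic block model order estimation (2026). arXiv:2612.10641.
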